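# Optimal Indicators Pay for Failure

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the indicator choice problem of Mahzoon, Shourideh and Zetlin-Jones (2023), in which an agent with limited liability chooses the signal of output on which the principal can contract. We assume that surplus is single-peaked in effort and that output is strictly totally positive of order four, as in the usual exponential families. The whole Pareto frontier is then attained by binary indicators that award a bonus only at the worst output and at one target. If pay must be nondecreasing in output, the frontier is attained by threshold tests with false positives. We do not use the first-order approach, and order four cannot be lowered to three. Efficiency turns on the reward for failure. With monotone pay and Rogerson's conditions, no indicator raises surplus above its level under full disclosure. With unrestricted pay and a sufficiently informative lower tail, choosing the indicator is, in the limit, worth as much to the agent as writing any contract that leaves the principal a profit.

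## 1 Introduction

Before an executive or an athlete can be paid for performance, someone must decide what counts as performance. The employee often has a say in this decision, even when the employer sets the size of the bonus. Which measure will she ask for? Which measures survive efficient bargaining? Does her influence make the firm more productive or less?

Mahzoon, Shourideh and Zetlin-Jones (2023), henceforth MSZ, pose these questions in the standard moral hazard model with limited liability. The agent commits to an *indicator*, which is a garbling of output. The principal offers a contract based on it, and the agent then chooses effort. MSZ show that two signal realizations suffice and give a sufficient condition for the agent to extract the first-best surplus. They also study a continuous version by the first-order approach. Outside these cases the optimal indicator is left open. The problem is not convex, because the principal's choice depends on the agent's global incentive constraints at every contract he might offer.

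We solve the problem for totally positive technologies with single-peaked surplus, and obtain three results.

First, every implementable outcome is weakly Pareto dominated by one that rewards only the worst output and a target. The target is one output or two adjacent outputs. For a given effort and rent, the right indicator comes from a linear program that does not involve the principal's revenue: *make the payment for the worst output as large as incentives allow*. With finitely many efforts, the agent's optimum must take this form unless she leaves the principal no profit.

Second, when pay must be nondecreasing in output, the same program selects a *lenient threshold*. Outputs above a cutoff always pass, and outputs below it pass with a common probability. This gives a foundation for threshold indicators without the first-order approach. The leniency matters. In the continuous example of MSZ, it nearly doubles the rent from the deterministic threshold that they report as optimal.

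Third, the efficiency effect of indicator choice depends on whether failure can be rewarded. With monotone pay and the convexity conditions of Rogerson (1985), no indicator improves on full disclosure. With unrestricted pay and a lower tail that reveals shirking, the agent can approach the surplus of any effort that the principal could profitably induce.

The intuition is that the principal is a monopsonist. He buys effort by conceding rent, and the indicator fixes the supply curve he faces. The agent wants effort to collapse if he cuts the bonus. A reward for the worst output does this best, since it raises the return to very low effort while disturbing her incentives at the intended effort least. We show that among all supply curves through a given point, one lies below all the others at every smaller rent.

Bebchuk and Fried (2004) read generous payments to failed executives as a symptom of managerial power. Our results agree that such payments emerge when the agent controls the measure. They also show that these payments can be the channel through which her control raises surplus.

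### 1.1 Related Literature

The model and the reduction to binary signals are due to MSZ. Lemma 1 below is a version of their Proposition 2. Demougin and Fluet (1998) give an earlier binary reduction for risk-neutral agency. Babichenko, Talgam-Cohen, Xu and Zabarnyi (2026) characterize implementable payoffs when the signal can depend on effort in an arbitrary way. Their construction deters the principal by making the agent indifferent between the intended action and the cheapest one. Theorem 4 approximates this device. In our main theorem the signal must be a garbling of a noisy output, so the device is generally unavailable.

Garrett, Georgiadis, Smolin and Szentes (2023) let the agent design the production technology, and Deng and Li (2026) let her choose which actions to disclose. There the agent shapes the principal's trade-off through costs or available actions. Both are fixed here. Georgiadis and Szentes (2020) study monitoring designed by the principal.

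Threshold bonuses under limited liability go back to Innes (1990); see also Kirkegaard (2022). Cetemen, Kim, Li and Taylor (2026) obtain a bonus on an interior band when the agent must be kept from overshooting. The same force locates our target. Manso (2011) obtains rewards for failure for a different reason, namely to encourage exploration. Our use of an informative tail follows Mirrlees (1999).

Jewitt (1988) and Chade and Swinkels (2020) use total positivity to justify the first-order approach, and Azevedo and Wolff (2025) document that the approach often fails at low reservation utilities. We use total positivity to dispense with it. The sign-change lemma, and the method of bounding a support through the signs of dual variables, are classical (Karlin and Studden, 1966; Karlin, 1968). The new step is to show that one schedule deters all of the principal's downward deviations at once.

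Section 2 gives an example and Section 3 the model. Section 4 constructs the lowest supply curve. Sections 5 and 6 treat optimal indicators and efficiency. Section 7 allows continuous output, and Section 8 concludes.

## 2 A Simple Example

There are three efforts and three outputs, worth $0$, $4$ and $23$ to the principal. Revenue is measured relative to effort $0$.

| Effort | $\Pr(x_1)$ | $\Pr(x_2)$ | $\Pr(x_3)$ | Cost | Revenue | Surplus |
|---|---|---|---|---|---|---|
| 0 | 0.6 | 0.3 | 0.1 | 0 | 0 | 0 |
| 1 | 0.2 | 0.5 | 0.3 | 1 | 5.4 | 4.4 |
| 2 | 0.1 | 0.4 | 0.5 | 4 | 9.6 | 5.6 |

If output is disclosed, the principal pays only for $x_3$. Efforts 1 and 2 cost him $1.5$ and $7.5$ in expected wages. He chooses effort 1, and the agent earns $0.5$.

Suppose the agent picks a test that $x_3$ always passes and the other outputs pass with probability $\alpha$. With $\kappa=5\alpha/(1-\alpha)$, the expected wages become $1.5+\kappa$ and $7.5+3\kappa$. The agent can raise her rent to $4.4$, but the principal never induces effort 2.

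Suppose instead that $x_1,x_2,x_3$ pass with probabilities $1/3,0,1$. The three efforts then pass with probabilities $9/30$, $11/30$ and $16/30$. Effort 1 requires a bonus of $15$ and an expected wage of $5.5$, which exceeds its revenue. Effort 2 requires a bonus of $18$ and an expected wage of $9.6$. The principal is willing to induce the efficient effort, and the agent obtains the whole surplus of $5.6$. Rewarding the worst output has made the intermediate effort too expensive to buy.

## 3 Model

A principal (he) employs an agent (she). Both are risk neutral. The effort set $E$ is either a finite subset of $\mathbb R_+$ containing $0$ or an interval $[0,\bar e]$. Output lies in $X=\{x_1<\dots<x_n\}$ with $n\ge2$. It has probabilities $f(x|e)>0$, continuous in $e$, and distribution function $F(x|e)$.

The cost of effort $c$ is continuous and strictly increasing, with $c(0)=0$. The principal values output at $g(x)$. Let $G(e)=\mathbb E[g(x)|e]$, normalized so that $G(0)=0$. Total surplus is $S(e)=G(e)-c(e)$.

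The timing is that of MSZ:

- The agent chooses an indicator $\pi$, a stochastic map from $X$ to a finite set of signals.
- The principal offers a nonnegative wage for each signal.
- The agent chooses effort.

An indicator and a contract induce a *schedule* $w:X\to\mathbb R_+$, the expected wage given output. Define

$$y_w(e)=\sum_x w(x)f(x|e),\qquad U(w)=\max_{e\in E}\{y_w(e)-c(e)\},$$

and let $B(w)$ be the set of maximizers.

We study two regimes. In the *unrestricted* regime, which is the model of MSZ, every schedule is admissible. In the *monotone* regime, the principal may offer only contracts whose schedules are nondecreasing.

An *outcome* is a pair $(w,e)$ with $w$ admissible and $e\in B(w)$. The agent's *rent* is $U(w)$, and the principal's *profit* is

$$\Pi(w,e)=G(e)-y_w(e)=S(e)-U(w).$$

One outcome *dominates* another if both its rent and its profit are weakly higher.

**Definition 1.** An outcome is *implementable* if, for some indicator, it maximizes profit among the outcomes available under that indicator. It is *agent-optimal* if it has the highest rent among implementable outcomes.

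As in MSZ, this resolves the principal's ties in the agent's favor. Except where noted, we maintain three assumptions.

**Assumption 1.** For every $r\le4$, any $r$ increasing efforts $e_i$ and any $r$ increasing outputs $\xi_l$ satisfy $\det[f(\xi_l|e_i)]>0$.

**Assumption 2.** $S$ is quasiconcave: $S(e')\ge\min\{S(e),S(e'')\}$ whenever $e\le e'\le e''$.

**Assumption 3.** For some $K>0$ and all $e$, $\;S(e)\,\|f(\cdot|e)-f(\cdot|0)\|_1\le Kc(e)$.

### 3.1 Remarks on the Environment

*Total positivity.* For $r=2$, Assumption 1 is the strict monotone likelihood ratio property. It holds for every $r$ when $f(x|e)\propto h(x)\exp\{\eta(e)T(x)\}$ with $\eta$ and $T$ strictly increasing (Karlin, 1968). Because determinants are multilinear, it is preserved when outputs are grouped into intervals.

*Surplus.* Assumption 2 holds if $G$ is concave and $c$ is convex. We do not assume that either party's contracting problem is concave.

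*Regularity.* Assumption 3 is automatic when $E$ is finite. It also holds if $G$ and $e\mapsto f(\cdot|e)$ are Lipschitz and $c(e)/e^2$ is bounded away from zero.

## 4 The Game as a Choice of Supply Curve

We first reduce the principal's deviations to cuts in the scale of pay.

**Definition 2.** An outcome $(w,e^*)$ is *stable* if $\Pi(tw,e)\le\Pi(w,e^*)$ for all $t\in[0,1)$ and $e\in B(tw)$.

Taking $t=0$ shows that a stable outcome has nonnegative profit.

**Lemma 1.** *Every implementable outcome is stable. Every stable outcome $(w,e^*)$ is dominated by an outcome $(tw,e)$, with $t\ge1$, that is implemented by a binary indicator with $\pi(H|x)$ proportional to $w(x)$.*

*Proof.* The first claim holds because the principal can always scale a contract down. For the second, an uninformative indicator handles $w=0$. Otherwise use signals $H$ and $L$ with $\pi(H|x)=\varepsilon w(x)/\sup w$. Take $\varepsilon=1$ in the monotone regime and $\varepsilon=\min\{1/2,1/(2K)\}$ in the unrestricted regime. Subtracting the smaller wage from both wages preserves incentives, so we may assume that the principal pays on only one signal.

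Paying on $L$ never yields a positive profit. In the monotone regime it is admissible only if the resulting schedule is constant. In the unrestricted regime, suppose a bonus $\beta$ on $L$ induces $e>0$ with rent $v$. Put $D=\|f(\cdot|e)-f(\cdot|0)\|_1$. Comparison with zero effort gives $v\ge\beta/2$ and $0<c(e)\le\beta\varepsilon D$. By Assumption 3,

$$S(e)D\le Kc(e)\le 2K\varepsilon vD\le vD,$$

so $S(e)-v\le0$.

Paying on $H$ generates the schedules $tw$ with $t\ge0$. A most profitable one exists, because $y_w$ is bounded away from zero and the graph of $B$ is closed. By stability it can be chosen with $t\ge1$. Its profit is at least $\Pi(w,e^*)$, and $U(tw)\ge U(w)$. ∎

For $w\ne0$, the rent $U(tw)$ increases continuously from $0$ to $\infty$ with $t$. At the scale that yields rent $v>0$, we have $ty_w(e)\le v+c(e)$ for all $e$, with equality exactly at best responses. These best responses are therefore

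$$B_w(v)=\arg\max_{e\in E}\frac{y_w(e)}{v+c(e)}.$$

We call $B_w$ the *supply curve* of $w$. The principal's profit along it is $S(e)-v$.

**Lemma 2.** *Let $w\neq0$.*

*(i) If $v<v'$, $e\in B_w(v)$ and $e'\in B_w(v')$, then $e\le e'$.*

*(ii) An outcome $(w,e^*)$ with rent $V$ and profit $u\ge0$ is stable if and only if*

$$S(e)\le u+v\quad\text{for all }v\in(0,V)\text{ and all }e\le\max B_w(v).\tag{1}$$

*Proof.* (i) Multiplying the two optimality inequalities gives

$$\frac{v'+c(e)}{v+c(e)}\ge\frac{v'+c(e')}{v+c(e')}.$$

This ratio is strictly decreasing in cost, so $e\le e'$.

(ii) Condition (1) clearly implies stability. Conversely, let $e'=\max B_w(v)$ and $e\le e'$. Part (i) gives $e'\le e^*$, and stability gives $S(e')\le u+v<S(e^*)$. Assumption 2 then forces $S(e)\le S(e')$. ∎

Thus a lower supply curve at rents below $V$ can only help stability.

### 4.1 The Lowest Supply Curve

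Let $b_j=\mathbf 1\{x=x_j\}$ in the unrestricted regime and $b_j=\mathbf 1\{x\ge x_j\}$ in the monotone regime. The admissible schedules are exactly $w=\sum_ja_jb_j$ with $a\ge0$. In both regimes $a_1=w(x_1)$.

Put $k_j=y_{b_j}$. All minors of $[k_j(e)]$ of order at most four are positive. In the unrestricted regime this is Assumption 1. In the monotone regime, subtract from each column of a minor the next column. The entries become probabilities of consecutive disjoint sets of outputs, and multilinearity applies.

Let $\sigma_1,\dots,\sigma_r$ be alternating signs. A vector $h$ has *pattern* $(\sigma_1,\dots,\sigma_r)$ if its coordinates can be split into $r$ consecutive, possibly empty, blocks with $\sigma_lh\ge0$ on block $l$. We use the following form of the variation diminishing property, proved in the Appendix.

**Lemma 3.** *Let $A$ be a matrix whose minors of order at most four are positive. If $h\neq0$ has pattern $(\sigma_1,\dots,\sigma_r)$ with $r\le4$, then there are no rows $i_1<\dots<i_r$ such that $\sigma_l(Ah)_{i_l}\le0$ for every $l$.*

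Write $y_a=\sum_ja_jk_j$. For $e^*\in E$ and $V>0$, the schedules that induce $e^*$ with rent $V$ correspond to

$$P=\{a\ge0:\ y_a(e)\le V+c(e)\text{ for all }e,\text{ with equality at }e^*\}.$$

Consider the linear program

$$\max\{a_1:\ a\in P\}.\tag{LP}$$

**Proposition 1.** *Let $k_1,\dots,k_n$ be continuous functions on $E$ whose minors of order at most four are positive, and suppose $P\ne\emptyset$. Then there are a solution $\bar a$ of (LP) and an effort $\theta\le e^*$ such that $\bar y=y_{\bar a}$ satisfies $\bar y(\theta)=V+c(\theta)$ and:*

*(a) $\bar a$ vanishes outside $\{1,j,j+1\}$ for some $j$.*

*(b) For every $a\in P$, the ratio $y_a/\bar y$ is nondecreasing on $E\cap[0,\theta]$.*

*(c) If there is no $a\ge0$ for which $y_a-c$ takes the same value at three efforts, then $\bar a$ vanishes outside $\{1,n\}$.*

*When $E$ is finite, $\bar a$ can be any solution, and the ratio in (b) is strictly increasing whenever $a\ne\bar a$.*

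*Proof.* Suppose first that $E$ is finite. The set $P$ is compact because $y_a(e^*)$ is fixed. Let $\bar a$ be any solution, and put $J=\{j\ge2:\bar a_j>0\}$.

If $J$ is empty, take $\theta=e^*$. Any other $a\in P$ has $a_j>0$ for some $j\ge2$. Each such $k_j/k_1$ is strictly increasing, so all the claims hold. Assume from now on that $J\ne\emptyset$.

*Step 1: the support.* Linear programming duality gives multipliers $\nu_e$, nonnegative for $e\ne e^*$ and zero unless $\bar y(e)=V+c(e)$, such that $\varphi_j=\sum_e\nu_ek_j(e)$ satisfies

$$\varphi_1\ge1,\qquad \varphi_j\ge0\ \text{ for all }j,\qquad \varphi_j=0\ \text{ for }j\in J.$$

In particular $\nu\neq0$. We apply Lemma 3 to the transposed matrix three times.

- The vector $\nu$ has pattern $(+,-,+)$. So there are no $j<j'<j''$ with $\varphi_j\le0$, $\varphi_{j'}\ge0$ and $\varphi_{j''}\le0$. Hence $J$ consists of one index or two adjacent indices. This proves (a).
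- If $\nu_e=0$ for all $e<e^*$, then $\nu$ has pattern $(-,+)$. This contradicts $\varphi_1\ge0$ and $\varphi_j=0$ for $j\in J$. Hence $\nu_\theta>0$ for some $\theta<e^*$.
- If $\nu_e=0$ for all $e>e^*$, then $\nu$ has pattern $(+,-)$. So there are no $j<j'$ with $\varphi_j\le0\le\varphi_{j'}$, which forces $J=\{n\}$.

Thus the constraint at $\theta$ binds, and either $J=\{n\}$ or a constraint at some $\eta>e^*$ binds as well. This proves (c).

*Step 2: the ratio.* Fix $a\in P$ with $a\ne\bar a$. Put $\rho=y_a/\bar y$ and $z=k_1/\bar y$. Since $J\neq\emptyset$, $z$ is strictly decreasing. We have $\rho(e^*)=1$ and $\rho(\theta)\le1$. If $J\ne\{n\}$, we also have $\rho(\eta)\le1$. We claim that

$$e'<e<e^*\ \text{ and }\ \rho(e)\le1\quad\Longrightarrow\quad\rho(e')<\rho(e).\tag{2}$$

Choose $\lambda$ and $\mu$ so that $\ell=\lambda-\mu z$ agrees with $\rho$ at $e$ and at $e^*$. Since $\rho(e)\le\rho(e^*)$, we have $\mu\ge0$, so $\ell$ is nondecreasing. Let $\delta_1$ be the first unit vector, and define

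$$h=\lambda\bar a-\mu\delta_1-a,\qquad\text{so that}\qquad y_h/\bar y=\ell-\rho .$$

If $h=0$, then $\mu>0$, since $\mu=0$ would give $\lambda=1$ and $a=\bar a$. In this case $\rho=\ell$ is strictly increasing and (2) holds.

Suppose $h\neq0$. Its coordinates outside $\{1\}\cup J$ are nonpositive. It therefore has pattern $(+,-,+,-)$, and it has pattern $(+,-,+)$ if $J=\{n\}$. If $\rho(e')\ge\rho(e)$, then $\ell(e')\le\ell(e)\le\rho(e')$, and so

$$y_h(e')\le0,\qquad y_h(e)=0,\qquad y_h(e^*)=0.$$

For $J=\{n\}$ this contradicts Lemma 3. Otherwise $\ell(\eta)\ge\ell(e^*)=1\ge\rho(\eta)$, so $y_h(\eta)\ge0$. The four efforts $e'<e<e^*<\eta$ then contradict Lemma 3. This proves (2).

Applying (2) with $e=\theta$ shows that $\rho\le1$ on $E\cap[0,\theta]$. Applying it at each $e\le\theta$ shows that $\rho$ is strictly increasing there.

*Step 3: an interval of efforts.* Take nested finite grids that contain $0$ and $e^*$ and have dense union. On the $m$th grid the feasible set contains $P$, and the finite case provides $\bar a^m$ and $\theta_m$. These are bounded, so pass to a subsequence converging to $(\bar a,\theta)$.

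By continuity, $\bar a\in P$ and $\bar y(\theta)=V+c(\theta)$. Also $\bar a_1\ge a_1$ for every $a\in P$. The support restrictions in (a) and (c) are preserved in the limit. The inequality in (b) passes to the limit at any two grid points below $\theta$, and it extends to $[0,\theta]$ by continuity. ∎

**Corollary 1.** *Let $\bar w=\sum_j\bar a_jb_j$, and let $w$ be any admissible schedule that induces $e^*$ with rent $V$. Then*

$$\max B_{\bar w}(v)\le\max B_w(v)\quad\text{for all }v\in(0,V).$$

*Proof.* Let $e=\max B_{\bar w}(v)$ and $e'=\max B_w(v)$, and put $\rho=y_w/\bar y$. Since $\theta\in B_{\bar w}(V)$, Lemma 2(i) gives $e\le\theta$. If $e'<e$, then (b) gives

$$\frac{y_w(e)}{v+c(e)}=\rho(e)\frac{\bar y(e)}{v+c(e)}\ \ge\ \rho(e')\frac{\bar y(e')}{v+c(e')}=\frac{y_w(e')}{v+c(e')}.\tag{3}$$

So $e\in B_w(v)$, contradicting the choice of $e'$. ∎

## 5 Optimal Indicators

Call a schedule *simple* if its coefficients vanish outside $\{1,j,j+1\}$ for some $j$.

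- In the unrestricted regime, a simple schedule pays only at the worst output $x_1$ and at the target $\{x_j,x_{j+1}\}$.
- In the monotone regime, it is constant below $x_j$ and constant above $x_j$. The associated indicator is a lenient threshold, with possible randomization at the cutoff.

Write $\bar w(e^*,V)$ for the simple schedule in Corollary 1. It depends only on $f$ and $c$.

**Theorem 1.** *In either regime, if some stable outcome has effort $e^*$ and rent $V>0$, then $(\bar w(e^*,V),e^*)$ is stable. Consequently:*

*(i) Every implementable outcome is dominated by an implementable outcome with a simple schedule, generated by a binary indicator proportional to that schedule.*

*(ii) An agent-optimal outcome exists. Its rent is the largest $V$ such that $(\bar w(e,V),e)$ is stable for some $e$, or zero if there is no such $V$.*

*Proof.* The two outcomes have the same rent and profit. By Corollary 1, condition (1) for the given outcome implies condition (1) for $(\bar w,e^*)$. This proves the first claim. Part (i) follows from Lemma 1, since multiples of a simple schedule are simple and zero rent means $w=0$.

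By Lemma 1, implementable and stable outcomes have the same supremum of rents. Stable schedules are uniformly bounded, because $y_w(e^*)\le G(e^*)$ and $f$ is bounded away from zero. If the supremum is positive, Lemma 4 in the Appendix shows that a stable outcome attains it. Part (ii) follows from the first claim and Lemma 1. ∎

The theorem covers any negotiation over the indicator that reaches a Pareto efficient payoff, whatever the bargaining weights. However many outputs there are, one only needs to locate the target and choose the weight on the worst output.

The next result shows that the form is necessary as well as sufficient.

**Theorem 2.** *Let $E$ be finite, and let $(w,e^*)$ be agent-optimal with rent $V$ and profit $u>0$. Then $w$ is the unique solution of (LP), and hence is simple. If some outcome induces $e^*$ with a rent below $V$, then $w(x_1)>0$.*

*Proof.* Positive profit implies $e^*>0$ and $V>0$. Suppose that (LP) has a solution $\bar w\ne w$. We first show that every outcome $(t\bar w,e)$ with $t<1$ has profit strictly below $u$.

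This is clear if $e=0$. Otherwise let $v=U(t\bar w)\in(0,V)$, so that $e\le\theta$. By the strict part of Proposition 1, inequality (3) is strict for every $e'<e$. Since $E$ is finite, these strict comparisons under $w$ persist at some $v'\in(0,v)$. Hence $e\le\max B_w(v')$, and (1) gives $S(e)-v\le u+v'-v<u$.

Each effort induced by a multiple of $\bar w$ has a least scale that induces it, and that scale is the most profitable way to do so. There are finitely many efforts. So for some $\kappa>0$,

$$\Pi(t\bar w,e)\le u-\kappa\quad\text{for all }t<1\text{ and }e\in B(t\bar w).$$

Adding a constant to a schedule leaves best responses unchanged. Hence $(\bar w+\kappa,e^*)$ is stable and has rent $V+\kappa$. By Lemma 1, this contradicts agent-optimality.

Finally, if $w'$ induces $e^*$ with rent $V'<V$, then $w'+V-V'$ is feasible in (LP) and pays a positive amount at $x_1$. So the solution $w$ does too. ∎

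In the monotone regime the solution can be written in terms of the ordinary contracting problem. Call an outcome $(w_0,e)$ *cheapest* if no outcome induces $e$ with a smaller rent. Define

$$\kappa^*(w_0,e)=\inf_{t\in[0,1),\ e'\in B(tw_0)}\frac{\Pi(w_0,e)-\Pi(tw_0,e')}{1-t}.$$

**Corollary 2.** *In the monotone regime, the agent-optimal rent is the maximum of $U(w_0)+\kappa^*(w_0,e)$ over cheapest outcomes with $w_0$ simple and $\kappa^*(w_0,e)\ge0$.*

*Proof.* Write a solution of (LP) as $w_0+\kappa$ with $w_0(x_1)=0$. Then $(w_0,e)$ is cheapest, since otherwise a larger constant would be feasible. For $\kappa\ge0$, the outcome $(w_0+\kappa,e)$ is stable exactly when $\kappa\le\kappa^*(w_0,e)$. Apply Theorem 1 and Lemma 1. ∎

So the agent takes a threshold that the principal would himself use for the intended effort, and adds as many false positives as he will tolerate.

Monotone likelihood ratios alone are not enough for Theorem 1. Neither is total positivity of order three.

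**Proposition 2.** *Let $E=\{0,1,2,3\}$ and $n=4$. Suppose the minors of $f$ of order at most three are positive and its determinant is negative. Then there are $c$ and $g$ satisfying Assumptions 2 and 3 such that, in the unrestricted regime, no agent-optimal outcome has a simple schedule. Such technologies exist.*

*Proof.* See the Appendix.

## 6 Efficiency

MSZ identify conditions under which indicator choice restores the first best. Under the standard convexity conditions, any improvement on full disclosure requires a schedule that is not monotone.

**Theorem 3.** *Consider the monotone regime. Suppose that, on $[0,\max E]$, $c$ extends to a strictly convex function and each $F(x|\cdot)$ extends to a convex function. Among the profit-maximizing outcomes under full disclosure, let $(w^0,e^0)$ have the highest surplus. Then every implementable outcome $(w,e)$ satisfies $S(e)\le S(e^0)$.*

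*Proof.* For nondecreasing $w$, the function $y_w-c$ is strictly concave, so Proposition 1(c) applies. Let $b=\mathbf 1\{x=x_n\}$. By Theorem 1, each implementable outcome can be replaced by a stable outcome with the same effort and payoffs and a schedule of the form $\kappa+\beta b$.

For $(w^0,e^0)$ the constant must be zero, since removing it would raise profit. So we may take $w^0=\beta^0b$. Let $\Pi^0$ be its profit, and let $(\kappa+\beta b,e)$ be any stable outcome.

If $\beta\le\beta^0$, then

$$S(e)=\Pi(\beta b,e)+U(\beta b)\le\Pi^0+U(\beta^0b)=S(e^0).$$

If $\beta>\beta^0$, stability at $t=\beta^0/\beta$ gives $\Pi(\beta b,e)-\kappa\ge\Pi^0-t\kappa$. Thus $(\beta b,e)$ also maximizes profit under full disclosure, and $S(e)\le S(e^0)$ by the choice of $e^0$. ∎

**Example 1.** The environment of Section 2 satisfies Assumptions 1–3 and the convexity conditions of Theorem 3. No indicator yields surplus above $4.4$ when pay is monotone. With a reward for failure, the agent reaches the first-best surplus of $5.6$.

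## 7 Continuous Output

Now let $X$ be an open interval. Let $f(\cdot|e)$ be a positive density that is continuous in $e$ in the $L^1$ norm, and let $G$ be continuous. We keep Assumptions 1–3. Schedules are bounded and measurable, and we identify those that agree almost everywhere. Lemmas 1, 2 and 4 hold with the same proofs.

An optimum need not exist, since the agent may want to concentrate pay on single points. The dominance result holds at every resolution.

**Proposition 3.** *Let $(w,e^*)$ be implementable, and partition $X$ into consecutive intervals $I_1,\dots,I_n$ of positive length.*

*(i) In the unrestricted regime, $(w,e^*)$ is dominated by an implementable outcome whose schedule vanishes outside $I_1\cup I_j\cup I_{j+1}$ for some $j$.*

*(ii) In the monotone regime, it is dominated by an implementable outcome whose schedule is constant on each side of $I_j\cup I_{j+1}$ for some $j$. If $E$ is finite, or if $w$ is constant above some output, the dominating schedule can be taken to be an exact lenient threshold $\kappa+\beta\mathbf 1\{x\ge\tau\}$.*

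*Proof.* See the Appendix.

**Example 2.** MSZ's Example 2 has $f(x|e)=3ex^{3e-1}$ on $[0,1]$, $g(x)=x$ and $c(e)=e^2/2$. They report the deterministic threshold $0.45$ as optimal, with rent $0.0677$. Output is degenerate at zero effort in that example, so we compute directly.

Keep their cutoff, but let lower outputs pass with probability $1/2$. With $\lambda=-3\ln0.45$, effort $e$ passes with probability $1-\tfrac12\exp(-\lambda e)$. The agent's problem is strictly concave, and inducing $e$ costs

$$W(e)=\frac e\lambda\bigl(2\exp(\lambda e)-1\bigr).$$

The principal maximizes the strictly concave function $3e/(3e+1)-W(e)$ and chooses $e\approx0.167$. The agent's rent is about $0.125$. The deterministic threshold is therefore not her optimum, even among monotone indicators.

Say that the lower tail is *revealing* if, for every $e>0$,

$$F(x|e)/F(x|0)\to0\quad\text{as }x\downarrow\inf X.$$

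This holds for normal output with mean $e$ and for $F(x|e)=x^{1+e}$ on $(0,1)$. In this case the principal's right to set the contract ceases to constrain the agent.

**Theorem 4.** *Consider the unrestricted regime with a revealing lower tail. Let $(w,e^*)$ be any outcome, implementable or not, with rent $V$ and profit $u>0$. For every $\varepsilon>0$, some implementable outcome has rent above $V-\varepsilon$ and profit above $u-\varepsilon$.*

*Proof.* See the Appendix.

Hence, for every $\bar u\ge0$, the supremum of the rent subject to profit above $\bar u$ is the same whether the agent chooses only the indicator or dictates the entire contract.

In particular, suppose some contract induces $e$ at a positive profit under full disclosure. Adding constants to it gives outcomes with positive profit and rent arbitrarily close to $S(e)$. The agent's value is therefore at least $S(e)$. Any implementable outcome within $\varepsilon$ of her value has total surplus at least $S(e)-\varepsilon$.

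If the first-best effort can be induced at any positive profit, her value is the whole first-best surplus. By Proposition 3(i), she can approach it while rewarding only a lower tail and one narrow target.

## 8 Conclusion

In totally positive environments, indicator choice follows one rule: for the intended effort and rent, pay as much as possible for the worst output. The rule gives a reward for failure together with a target when pay is unrestricted, and a lenient threshold when pay is monotone. Restrictions on rewarding failure can thus decide whether the agent's influence over her evaluation creates surplus.

We have characterized the Pareto frontier, but not the dominated implementable outcomes. We have also relied on risk neutrality, which makes a rare large bonus as good as a frequent small one. The optimal indicator for a risk-averse agent remains open.

## Appendix

**Proof of Lemma 3.** Suppose such rows exist. If $h$ vanishes on a block, delete that block and, if it has two neighbors, merge them. The resulting pattern is a shorter subsequence of the original, and we keep the corresponding rows. We may therefore assume that $h$ is nonzero on every block.

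Define the $r\times r$ matrix

$$M_{lm}=\sum_{j\in\text{block }m}A_{i_lj}|h_j|.$$

By multilinearity, all its minors are positive. The vector $\zeta=M\sigma$ has coordinates $\zeta_l=(Ah)_{i_l}$. Let $M^{(l)}$ be $M$ without row $l$ and column 1, with empty determinant equal to 1. Cramer's rule and $\sigma_l=(-1)^{l+1}\sigma_1$ give

$$\det M=\sum_l\sigma_l\zeta_l\det M^{(l)}\le0,$$

a contradiction. ∎

**Lemma 4.** *Let $(w^m,e^m)$ be stable outcomes with $e^m\to e^*$ and $y_{w^m}\to y_w$ uniformly, where $w\ne0$ is admissible. Then $(w,e^*)$ is a stable outcome.*

*Proof.* Uniform convergence gives $e^*\in B(w)$. Rents and profits converge to $V>0$ and $u\ge0$. Fix $0<v<v'<V$ and $e\in B_w(v)$.

Choose efforts in $B_{w^m}(v')$ and let $e'$ be a limit point. Then $e'\in B_w(v')$, so $e\le e'\le e^*$ by Lemma 2(i). Stability along the sequence gives $S(e')\le u+v'<S(e^*)$. By Assumption 2, $S(e)\le u+v'$. Now let $v'\downarrow v$. ∎

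**Proof of Proposition 2.** For existence, consider the matrix $[(1+ij)^2]_{i,j=1}^4$. It has rank three. Its minors of order at most three are positive, by the Cauchy–Binet formula and the positivity of Vandermonde minors. Lower its first entry slightly and normalize the rows.

Now fix any $f$ as in the statement. Let $w^*=(0,1,1,1)$, which is not simple. The function $y_{w^*}=1-f(x_1|\cdot)$ is strictly increasing. Put $V=y_{w^*}(0)$ and $c=y_{w^*}-V$. Since $f$ is invertible, for each $\delta\in(0,V)$ we can choose $g$ so that

$$\bigl(S(0),S(1),S(2),S(3)\bigr)=(0,\,V-\delta,\,V,\,0).$$

Every scale $t<1$ of $w^*$ induces only zero effort, so $(w^*,2)$ is stable. Lemmas 1 and 2 do not use Assumption 1. Hence agent-optimal outcomes have effort 2, rent $V$ and zero profit.

Suppose that along a sequence $\delta\to0$ there were agent-optimal outcomes with simple schedules $w_\delta$. For $v<V-\delta$, stability excludes efforts 1 and 2 from $B_{w_\delta}(v)$, and Lemma 2(i) excludes effort 3. Thus

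$$\frac{y_{w_\delta}(0)}v\ge\frac{V+c(2)}{v+c(2)}.$$

A limit point $w$ of the $w_\delta$ is therefore simple. It satisfies $y_w\le y_{w^*}$, with equality at efforts 0 and 2.

View $f$ as a matrix whose rows are efforts. Then $w-w^*=f^{-1}(0,-\alpha,0,-\beta)^\top$ for some $\alpha,\beta\ge0$. Since $\det f<0$ and the minors of order three are positive, the second and fourth entries in the first row of $f^{-1}$ are positive. So $w(x_1)\ge0=w^*(x_1)$ forces $\alpha=\beta=0$. Hence $w=w^*$, a contradiction. ∎

**Proof of Proposition 3.** We may assume $w\ne0$. In each regime we express $w$ as a nonnegative combination of finitely many admissible schedules $b_j$ such that the functions $k_j=y_{b_j}$ satisfy the hypothesis of Proposition 1. Corollary 1 and Lemma 2 then give a stable outcome with the same effort and payoffs that uses only the first $b_j$ and two adjacent ones. Lemma 1 gives the implementable outcome.

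(i) Put $b_j=w\mathbf 1_{I_j}$ if this is nonzero, and $b_j=\mathbf 1_{I_j}$ otherwise. Each minor of $[k_j(e)]$ of order at most four is an integral of minors of $f$ against a nonzero nonnegative weight. It is therefore positive.

(ii) Write $w(x)=\kappa_0+\omega((\inf X,x])$, where $\omega$ is a finite measure on $X$. Let $\omega_j$ be its restriction to $I_j$, or a unit point mass in $I_j$ if that restriction is zero. Use the constant schedule $b_0=1$, followed by $b_j(x)=\omega_j((\inf X,x])$.

For $r\le4$ and $\inf X\le\tau_1<\dots<\tau_r<\tau_{r+1}=\sup X$, subtracting adjacent columns gives

$$\det[1-F(\tau_l|e_i)]=\det[\Pr(\tau_l<x\le\tau_{l+1}\mid e_i)]>0.$$

Integrating over the $\tau_l$ gives the required positivity of minors. This proves the first claim.

Suppose next that $w$ is constant above $T\in X$. Apply the same construction to partitions of $(\inf X,T]$ whose cells have probability at most $1/N$ under every effort. These exist because the family of densities is compact in $L^1$.

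We obtain stable outcomes $(w^N,e^*)$, where $w^N$ rises from $\kappa_N$ to $\kappa_N+\beta_N$ within two adjacent cells. Choose $\tau_N$ in those cells. The coefficients are bounded, because

$$\kappa_N+\beta_N\bigl(1-F(T|e^*)\bigr)\le y_w(e^*).$$

Along a subsequence, $(\kappa_N,\beta_N,\tau_N)\to(\kappa,\beta,\tau)$ with $\tau\in[\inf X,T]$, and $y_{w^N}\to\kappa+\beta(1-F(\tau|\cdot))$ uniformly. Lemmas 4 and 1 give the exact threshold.

Finally, suppose $E$ is finite. In finite dimensions, the mean of a random vector lies in the convex hull of its range. So $\omega$ can be replaced by a finitely supported measure without changing $y_w$. This preserves stability and reduces the claim to the previous case. ∎

**Proof of Theorem 4.** Positive profit implies $e^*>0$ and $V>0$. Adding an arbitrarily small constant, we may assume $\inf w>0$. We may also assume $\varepsilon<V$.

*Step 1: make $e^*$ the unique best response.* Let $k_1,k_2,k_3$ be the probabilities of three consecutive intervals partitioning $X$. By Assumption 1, $s=k_2/k_1$ is strictly increasing in effort, and $k_3/k_1$ is a strictly convex function of $s$.

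If $e^*<\max E$, some line $\alpha+\beta s$ touches this function at $s(e^*)$ and lies strictly below it elsewhere. Then $\alpha k_1+\beta k_2-k_3$ vanishes at $e^*$ and is negative elsewhere. If $e^*=\max E$, the function $k_2-s(e^*)k_1$ has the same property.

In either case this function equals $y_h$ for a step function $h$. Adding a small positive multiple of $h$ to $w$ preserves nonnegativity and both payoffs, and gives $B(w)=\{e^*\}$. In particular $y_w(0)<V$.

*Step 2: reward the lower tail.* Choose $\gamma\in(0,\varepsilon/2)$ so small that $y_w(0)<V-\gamma$ and

$$c(e)\le4\gamma V/\varepsilon\quad\Longrightarrow\quad S(e)<u/2.\tag{4}$$

For $\xi\in X$, let $w_\xi=w+A_\xi\mathbf 1\{x\le\xi\}$, with $A_\xi>0$ chosen so that $y_{w_\xi}(0)=V-\gamma$. The added expected pay is

$$d_\xi(e)=\bigl(V-\gamma-y_w(0)\bigr)\frac{F(\xi|e)}{F(\xi|0)}.$$

It is nonincreasing in $e$ by Assumption 1. For each $e>0$, it tends to zero as $\xi\downarrow\inf X$.

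Choose $\delta\in E\cap(0,e^*]$ such that $y_w(e)\le y_w(0)+\gamma/2$ for all efforts $e<\delta$. Under $w_\xi$, these efforts give the agent at most $V-\gamma/2$. On the remaining efforts, $d_\xi\to0$ uniformly. Hence $U(w_\xi)\to V$, and the best responses to $w_\xi$ converge to $e^*$.

Fix $\xi$ such that $U(w_\xi)\le V+\gamma$ and some best response to $w_\xi$ yields profit above $\max\{u/2,u-\varepsilon\}$.

*Step 3: the principal's response.* Let $(tw_\xi,e)$ be a most profitable outcome among the multiples of $w_\xi$. It is stable, its profit exceeds $\max\{u/2,u-\varepsilon\}$, and its rent $v$ is positive. Comparing $e$ with zero effort on the supply curve gives

$$\frac{V+\gamma+c(e)}{v+c(e)}\ge\frac{y_{w_\xi}(e)}{v+c(e)}\ge\frac{V-\gamma}v,$$

and therefore

$$c(e)\,\frac{V-\gamma-v}{v}\le2\gamma .$$

If $v\le V-\varepsilon$, the fraction is at least $\varepsilon/(2V)$. Then (4) gives $S(e)<u/2$, contradicting the lower bound on profit. Thus $v>V-\varepsilon$, and Lemma 1 completes the proof. ∎
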